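\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dive}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[From Liouville theorems to optimal regularity]
{From Liouville theorems to optimal regularity without $G$-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B53, 35B65, 35J15}
\keywords{Optimal regularity; Liouville-type theorems; measurable coefficients;
quasiharmonic fields.}

\begin{abstract}
G. Tortone proved that solutions of uniformly elliptic equations in divergence
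form are H\"older continuous with every exponent below the least growth rate of
non-constant entire solutions. We give a short proof of this theorem, in which
the only results taken for granted are the Sobolev inequality and the Rellich
theorem. The blow-up is performed at a single point, and $G$-convergence is
replaced by one quadratic inequality between the gradient and the flux. We also
shorten the proof of the related monotonicity formula in the plane.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq 2$ and $0<\lambda\leq L<+\infty$. We consider weak solutions of
\begin{equation}\label{equation}
\dive(A\nabla u)=0,
\end{equation}
where $A$ belongs to the class $M(\lambda,L)$ of measurable fields of symmetric
matrices on $\R^n$ with $\lambda I\leq A(x)\leq LI$. By the theorem of
E. De Giorgi \cite{degiorgi} and J. Nash \cite{nash}, there are $\alpha\in(0,1]$
and $C>0$, independent of $A$ and $u$, such that bounded solutions in $B_1$
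satisfy
\begin{equation}\label{holder}
[u]_{C^{0,\alpha}(\overline{B_{1/2}})}\leq C\|u\|_{L^\infty(B_1)}.
\end{equation}
We write $\alpha^*=\alpha^*(n,\lambda,L)$ for the supremum of these exponents.
In the plane, L. Piccinini and S. Spagnolo \cite{PS} found that
$\alpha^*=\sqrt{\lambda/L}$, the upper bound coming from an example of
N.G. Meyers \cite{meyers}. For $n\geq3$, A. Guerra \cite{guerra} recently showed
that $\alpha^*$ is exponentially small in $\sqrt{L/\lambda}$, which matches the
lower bound given by the Harnack inequality of E. Bombieri and E. Giusti
\cite{BG}.

A second exponent describes entire solutions. As in \cite[Definition 4.3]{T},
the \emph{optimal Liouville exponent} $k^*=k^*(n,\lambda,L)$ is the supremum of
the numbers $\gamma>0$ with the following property: if $A\in M(\lambda,L)$ and
$u\in H^1_\loc(\R^n)$ solves \eqref{equation} in $\R^n$, then
\begin{equation}\label{liouville}
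|u(x)|\leq C(1+|x|^\gamma)\ \text{ for some $C>0$}
\quad\Longrightarrow\quad u\text{ is constant}.
\end{equation}
The property passes to smaller exponents, so it holds for all $\gamma<k^*$.
Linear functions show that $k^*\leq1$, and J. Moser \cite{moser1961} deduced from
the Harnack inequality that $k^*>0$.

The main theorem of G. Tortone's paper \cite[Theorem 1.6]{T} connects the two
problems: bounded solutions in $B_1$ belong to
$C^{0,\alpha}(\overline{B_{1/2}})$ for every $\alpha<k^*$. His proof, the only
one we know of, regularizes the coefficients and maximizes a weighted Morrey
quotient over all centers and radii. It then obtains compactness from Campanato's
embedding, and finds an equation for the blow-up limit by S. Spagnolo's theory of
$G$-convergence \cite{spagnolo}. The purpose of this note is to show that none of
these steps is needed.

\subsection{Main results and organization of the paper}
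We call $u\in H^1_\loc(\Omega)$ a \emph{solution in $\Omega$} if it satisfies
\eqref{equation} weakly in $\Omega$ for some $A\in M(\lambda,L)$, which may
depend on $u$. This notion is invariant under $u\mapsto a\,u(x_0+r\,\cdot)+b$.
No continuity is assumed, and $\osc$ stands for the essential oscillation.

We prove Tortone's theorem in the following uniform form.

\begin{theorem}\label{main}
Let $\alpha\in(0,k^*)$. There is $C=C(n,\lambda,L,\alpha)$ such that every
bounded solution $u$ in $B_1$ satisfies
\begin{equation}\label{decay}
\osc_{B_r}u\leq Cr^\alpha\osc_{B_1}u\qquad\text{for }0<r\leq1.
\end{equation}
Consequently $u\in C^{0,\alpha}(\overline{B_{1/2}})$, and \eqref{holder} holds
with a constant depending only on $n,\lambda,L,\alpha$.
\end{theorem}

The reverse inequality between the exponents is a matter of scaling, so we also
record the following answer to a question in the introduction of \cite{T}.

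\begin{corollary}\label{equal}
In every dimension, $\alpha^*(n,\lambda,L)=k^*(n,\lambda,L)$.
\end{corollary}

The proof of Theorem \ref{main} rests on two observations.

First, the Liouville property concerns the whole class $M(\lambda,L)$. Hence the
coefficients of a blow-up sequence need not converge in any sense: it is enough
that \emph{some} admissible matrix maps the limit gradient to the limit flux.
The existence of such a matrix is equivalent to a quadratic inequality, which
passes to weak limits after one integration by parts. The matrix is then given by
an explicit formula.

Second, the blow-up sequence need not be equicontinuous. The Liouville property
forces its $L^2$ limit to vanish, and for solutions tending to zero, $L^2$
convergence is locally uniform. We can therefore work at a fixed center, directly
with the oscillation of the given solutions.

\begin{remark}
The individual ingredients are known, and our contribution is the way they are
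combined. The description of solutions by a quadratic inequality is that of the
quasiharmonic fields of T. Iwaniec and C. Sbordone \cite{IS}. The reconstruction
of a matrix from such a field, and its use in questions of $G$-convergence, were
studied by C. Capone \cite{capone}; see also \cite[Lemma 2.1]{guerra}. The
integration by parts is the simplest case of the div-curl lemma of F. Murat and
L. Tartar \cite{murat}, and the closure of the set of solutions was first proved
by Spagnolo (see \cite[Proposition 2.3]{T}). Deducing estimates from Liouville
theorems goes back at least to L. Simon \cite{simon}. Our choice of the blow-up
scale follows J. Serra \cite{serra}, and a similar choice is made for blow-downs
at the end of \cite{T}.
\end{remark}

In the plane, Tortone computes $k^*$ by means of a monotonicity formula in the
spirit of H.W. Alt, L. Caffarelli and A. Friedman \cite{ACF}. As a complement, we
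give a shorter proof of this formula too.

\begin{theorem}[{\cite[Theorem 1.1]{T}}]\label{acf}
Let $n=2$, $m\geq2$ and $A\in M(\lambda,L)$. Let $u_1,\dots,u_m\in H^1(B_1)$ be
continuous and nonnegative, with $-\dive(A\nabla u_i)\leq0$ and with pairwise
disjoint sets $\{u_i>0\}$. Then
\[
\Phi(r):=r^{-m^2\sqrt{\lambda/L}}\prod_{i=1}^m E_i(r),\qquad
E_i(r):=\int_{B_r}A\nabla u_i\cdot\nabla u_i\,dx,
\]
is non-decreasing in $(0,1)$.
\end{theorem}

Section \ref{s.prel} contains the compactness result. Section \ref{s.2}, which is
independent of the rest, proves Theorem \ref{acf}. Section \ref{s.n} proves
Theorem \ref{main} and Corollary \ref{equal}.

\section{Preliminary results}\label{s.prel}

\subsection{Local estimates}
We use two textbook bounds, due to Caccioppoli and De Giorgi (see
\cite[Chapter 8]{GT}). Neither carries any information on continuity. We recall
Moser's argument \cite{moser1960} only to keep the note self-contained.

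\begin{lemma}\label{local}
If $w$ is a bounded solution in $B_2$, then
\[
\|\nabla w\|_{L^2(B_1)}+\|w\|_{L^\infty(B_1)}
\leq C(n,\lambda,L)\|w\|_{L^2(B_2)}.
\]
\end{lemma}

\begin{proof}
Let $p\geq2$ and $\zeta\in C_c^\infty(B_2)$. Testing with $\zeta^2|w|^{p-2}w$ and
using the Cauchy--Schwarz inequality, we get
\[
\big\|\zeta\,\nabla|w|^{p/2}\big\|_{L^2}
\leq\frac{2L}{\lambda}\big\||w|^{p/2}\,\nabla\zeta\big\|_{L^2}.
\]
The case $p=2$ is the gradient bound. Now set $\chi=n/(n-1)$, $p_i=2\chi^i$ and
$s_i=1+2^{-i}$. The Sobolev inequality for $\zeta|w|^{p_i/2}$, with $\zeta$ a
cut-off between $B_{s_{i+1}}$ and $B_{s_i}$, gives
\[
\|w\|_{L^{p_{i+1}}(B_{s_{i+1}})}\leq(C2^i)^{\chi^{-i}}\|w\|_{L^{p_i}(B_{s_i})}.
\]
Since $\prod_{i\geq0}(C2^i)^{\chi^{-i}}<+\infty$, the $L^\infty$ bound follows.
\end{proof}

\subsection{Gradients and fluxes}
The next lemma removes the matrix from the equation, with no loss in the
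ellipticity constants.

\begin{lemma}\label{flux}
Let $\xi,F\in\R^n$. There is a symmetric matrix $A$ with $\lambda I\leq A\leq LI$
and $A\xi=F$ if and only if
\begin{equation}\label{cone}
|F|^2+\lambda L|\xi|^2\leq(\lambda+L)\,F\cdot\xi.
\end{equation}
Moreover, $A$ can be chosen as a Borel function of $(\xi,F)$.
\end{lemma}

\begin{proof}
Inequality \eqref{cone} says that $(F-\lambda\xi)\cdot(F-L\xi)\leq0$. If
$F=A\xi$, this holds because $(A-\lambda I)(A-LI)\leq0$.

Conversely, put $\eta=F-\lambda\xi$, so that \eqref{cone} reads
$|\eta|^2\leq(L-\lambda)\,\eta\cdot\xi$. If $\eta=0$, take $A=\lambda I$.
Otherwise $\eta\cdot\xi>0$, and we take
\[
A=\lambda I+\frac{\eta\otimes\eta}{\eta\cdot\xi}.
\]
Then $A\xi=F$, and the eigenvalues of $A$ are $\lambda$ and
$\lambda+|\eta|^2/(\eta\cdot\xi)\in[\lambda,L]$.
\end{proof}

\begin{proposition}\label{compact}
Let $v_j$ be a solution in $B_{R_j}$, where $R_j\to+\infty$, and suppose that
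$\limsup_j\|v_j\|_{L^\infty(B_R)}<+\infty$ for every $R$. Then a subsequence
converges in $L^2_\loc(\R^n)$ to a solution in $\R^n$.
\end{proposition}

\begin{proof}
Let $A_j$ be the matrix of $v_j$ and set $F_j=A_j\nabla v_j$. By Lemma
\ref{local}, rescaled, $\nabla v_j$ and $F_j$ are bounded in $L^2$ on each ball.
By the Rellich theorem, along a diagonal subsequence,
\[
v_j\to v,\qquad \nabla v_j\rightharpoonup\nabla v,\qquad F_j\rightharpoonup F
\qquad\text{in }L^2_\loc(\R^n).
\]
Since $\dive F_j=0$, also $\dive F=0$. Thus, for $0\leq\varphi\in
C_c^\infty(\R^n)$,
\[
\int\varphi\,F_j\cdot\nabla v_j=-\int v_j\,F_j\cdot\nabla\varphi
\ \longrightarrow\ -\int v\,F\cdot\nabla\varphi=\int\varphi\,F\cdot\nabla v.
\]
The pairs $(\nabla v_j,F_j)$ satisfy \eqref{cone}. Multiplying by $\varphi$,
integrating, and using weak lower semicontinuity on the left-hand side, we obtain
\[
\int\varphi\,\big(|F|^2+\lambda L|\nabla v|^2\big)
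\leq(\lambda+L)\int\varphi\,F\cdot\nabla v.
\]
As $\varphi\geq0$ is arbitrary, $(\nabla v,F)$ satisfies \eqref{cone} almost
everywhere. Lemma \ref{flux} gives $A\in M(\lambda,L)$ with $A\nabla v=F$ almost
everywhere, and so $\dive(A\nabla v)=0$ in $\R^n$.
\end{proof}

\section{The $2$-dimensional case}\label{s.2}

As in \cite{PS,T}, we compare $E_i$ with its derivative by means of Wirtinger's
inequality. The computation reduces to the expansion of a single square.

\begin{proof}[Proof of Theorem \ref{acf}]
Since $\Phi\geq0$, it is enough to prove monotonicity on $[r_0,1)$ when
$\Phi(r_0)>0$. On this interval the $E_i$ are positive and locally absolutely
continuous. Let $\nu$ and $\tau$ be the unit normal and tangent to $\partial B_r$.
For almost every $r$ we have $u_i\in H^1(\partial B_r)$ and
\begin{equation}\label{energy}
E_i'(r)=\int_{\partial B_r}A\nabla u_i\cdot\nabla u_i,\qquad
E_i(r)\leq\int_{\partial B_r}u_i\,A\nabla u_i\cdot\nu.
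\end{equation}
The inequality follows by testing with $u_i\min\{1,(r-|x|)^+/\varepsilon\}$ and
letting $\varepsilon\to0^+$.

Let $\ell_i$ be the length of $\{u_i>0\}\cap\partial B_r$. Then $\ell_i>0$ by
\eqref{energy}, and $\sum_i\ell_i\leq2\pi r$. Because $m\geq2$, this set is a
union of open arcs of length at most $\ell_i$, at whose endpoints $u_i$ vanishes.
Wirtinger's inequality on each arc gives
\begin{equation}\label{wirtinger}
L\mu_i^2\int_{\partial B_r}u_i^2\leq\lambda\int_{\partial B_r}(\partial_\tau u_i)^2,
\qquad\text{where }\mu_i:=\frac{\pi}{\ell_i}\sqrt{\frac\lambda L}.
\end{equation}
The vector $\xi=\nabla u_i-\mu_iu_i\nu$ has tangential component
$\partial_\tau u_i$, so
\[
\lambda(\partial_\tau u_i)^2\leq A\xi\cdot\xi
\leq A\nabla u_i\cdot\nabla u_i-2\mu_i\,u_i\,A\nabla u_i\cdot\nu+L\mu_i^2u_i^2.
\]
Integrating over $\partial B_r$ and using \eqref{energy} and \eqref{wirtinger},
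we find $E_i'\geq2\mu_iE_i$. Finally, by the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^m\frac{E_i'}{E_i}\geq2\pi\sqrt{\frac\lambda L}\sum_{i=1}^m\frac1{\ell_i}
\geq\frac{m^2}{r}\sqrt{\frac\lambda L},
\]
that is, $(\log\Phi)'\geq0$.
\end{proof}

\section{The $n$-dimensional case}\label{s.n}

In this section $n\geq2$ is arbitrary.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{decay} fails for every $C$. Then there are solutions $u_j$ in
$B_1$, with $\osc_{B_1}u_j=1$, and radii $\rho_j\in(0,1]$ such that
\[
M_j:=\sup_{\rho_j\leq r\leq1}r^{-\alpha}\osc_{B_r}u_j\geq j.
\]
Each $M_j$ is finite, being at most $\rho_j^{-\alpha}$.

\medskip\noindent\emph{Step 1 - Rescaling.}
Choose $r_j\in[\rho_j,1]$ with $\osc_{B_{r_j}}u_j\geq\frac12M_jr_j^\alpha$. Then
$r_j^\alpha\leq2/j$, so $r_j\to0$. Let $c_j$ be the mean of $u_j$ in $B_{r_j}$
and set
\[
v_j(x):=\frac{u_j(r_jx)-c_j}{M_jr_j^\alpha}.
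\]
This is a solution in $B_{1/r_j}$ with zero mean in $B_1$. By the choice of $r_j$
and the definition of $M_j$,
\begin{equation}\label{growth}
\osc_{B_1}v_j\geq\frac12,\qquad
\|v_j\|_{L^\infty(B_R)}\leq\osc_{B_R}v_j\leq R^\alpha
\quad\text{for }1\leq R\leq1/r_j.
\end{equation}

\medskip\noindent\emph{Step 2 - The limit vanishes.}
By Proposition \ref{compact}, a subsequence of $v_j$ converges in
$L^2_\loc(\R^n)$ to a solution $v$ in $\R^n$. By \eqref{growth},
$|v(x)|\leq1+|x|^\alpha$ almost everywhere. Since $\alpha<k^*$, property
\eqref{liouville} shows that $v$ is constant, and its mean in $B_1$ is zero. Thus
$v=0$, and Lemma \ref{local} yields
\[
\frac12\leq\osc_{B_1}v_j\leq C\|v_j\|_{L^2(B_2)}\longrightarrow0.
\]
This contradiction proves \eqref{decay}, with a constant that we may take to be
at least $1$.

\medskip\noindent\emph{Step 3 - H\"older continuity.}
Let $x\neq y$ be Lebesgue points of $u$ in $B_{1/2}$ and let $d=|x-y|$. If
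$d\leq1/4$, then \eqref{decay}, applied to $z\mapsto u(x+z/2)$ with $r=4d$, gives
\[
|u(x)-u(y)|\leq\osc_{B_{2d}(x)}u\leq C(4d)^\alpha\osc_{B_1}u.
\]
If $d>1/4$, the inequality between the first and the last term is trivial.
Lebesgue points have full measure, so $u$ has a representative in
$C^{0,\alpha}(\overline{B_{1/2}})$ satisfying \eqref{holder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equal}]
Theorem \ref{main} gives $\alpha^*\geq k^*$. Conversely, assume that
\eqref{holder} holds with exponent $\alpha$, and let $u$ be a solution in $\R^n$
with $|u(x)|\leq C(1+|x|^\gamma)$ for some $\gamma\in(0,\alpha)$. Applying
\eqref{holder} to $u(R\,\cdot)$, we get
\[
[u]_{C^{0,\alpha}(B_{R/2})}\leq CR^{-\alpha}(1+R^\gamma)\longrightarrow0
\qquad\text{as }R\to+\infty.
\]
Hence $u$ is constant, and $k^*\geq\alpha$.
\end{proof}

\begin{remark}
As in \cite{T}, the constant in Theorem \ref{main} comes from compactness and is
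not explicit, and nothing is asserted at the endpoint $\alpha=k^*$. The proof
uses neither the Harnack inequality nor the De Giorgi--Nash continuity theorem.
Those results are needed only to know that the interval $(0,k^*)$ is not empty.
\end{remark}

\end{document}
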